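\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dfn}[1]{\emph{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{St\"ackel systems, stable curves and the Newton-Gauss line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10; Secondary 37J35, 70H20}
\keywords{Separation of variables, St\"ackel systems, Killing tensors,
stable curves with marked points, complete quadrilateral}

\begin{abstract}
	We give a short proof of the theorem of Sch\"obel and Veselov which
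	identifies the variety of diagonal St\"ackel systems on the sphere $S^n$
	with the moduli space $\bar M_{0,n+2}(\RR)$. The proof rests on one
	dimension count, derived from the Newton-Gauss theorem on the complete
	quadrilateral. This count exhibits every St\"ackel system as a limit of
	elliptic ones and yields explicit regular maps in both directions.
	Neither the classification of Gaudin subalgebras nor the equations of the
	moduli space are used.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of St\"ackel \cite{Staeckel} and Eisenhart \cite{Eis},
orthogonal coordinates that separate the Hamilton-Jacobi equation have been
studied through spaces of commuting Killing tensors, now called St\"ackel
systems. For the sphere, Kalnins \& Miller \cite{KM} found the complete list
of such coordinates. Sch\"obel \& Veselov \cite{SV} then discovered that the
entries of this list fit together into a familiar algebraic variety. The
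purpose of this paper is to give a simpler proof of their result.

\begin{mthm}[\cite{SV}]
	Let $n\ge1$. In the Grassmannian of $n$-dimensional spaces of Killing
	tensors on $S^n$ with diagonal algebraic curvature tensor, the St\"ackel
	systems constitute a smooth projective subvariety. This subvariety is
	isomorphic to $\bar M_{0,n+2}(\RR)$, the real Deligne-Mumford-Knudsen
	space of stable $(n+2)$-pointed curves of genus zero.
\end{mthm}

The proof in \cite{SV} reduces the statement to the classification of Gaudin
subalgebras of the Kohno-Drinfeld Lie algebra by Aguirre, Felder \& Veselov
\cite{AFV}, where most of the work is done. There a commutative subspace is
described by one linear equation for each triple of indices, and the rank of
this system is estimated with the help of Hamiltonian paths in tournaments.
Its minors then give cubic relations among the coefficients. Finally, these
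relations are shown to define the moduli space by comparing them, in an
appendix, with the equations of Gerritzen, Herrlich \& van der Put \cite{GHP}.
A later approach by the same authors \cite{AFV2} uses nested set charts. It
describes the closure of the generic family, but does not show that this
closure contains all Gaudin subalgebras.

Our proof starts from the observation that there are two ways to remove an
index $m$ from a diagonal Killing tensor with coefficients $a_{ij}$, namely
\[
	a_{ij}\mapsto a_{ij}
	\qquad\text{and}\qquad
	a_{ij}\mapsto a_{ij}-a_{im}-a_{jm}
	\qquad(i,j\ne m).
\]
Both preserve commutativity, and both lower the dimension of a commutative
subspace by at most one. That the second preserves commutativity is the
classical fact that the midpoints of the diagonals of a complete quadrilateral
are collinear. The kernel of this second map tells us how to approximate a
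St\"ackel system by elliptic ones, and its image supplies the cross-ratios of
the corresponding stable curve. This replaces the tournaments, the cubic
relations and the equations of the moduli space. The only result we quote is
that $\bar M_{0,n+2}$ is a smooth projective variety embedded by its
cross-ratios (Theorem~\ref{thm:moduli}), which is part of what \cite{AFV}
quotes as well.

Several ingredients come from earlier work, although we prove all of them
here. The brackets in Section~\ref{sec:Killing} were computed in \cite{SV}.
The determinant form of the commutativity condition goes back to Vinberg
\cite{Vinberg}, as does the description of limits of commutative subspaces by
paths of parameters. The linear system \eqref{eq:psi} is taken from
\cite{AFV}, which also contains the dimension bound and the fact that maximal
dimension is inherited under restriction. The bound is related to the
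fibre-type property of the braid arrangement in \cite{AFV2}. What we add is the
use of the second map, and the resulting route to the isomorphism.

\section{Killing tensors and St\"ackel systems}
\label{sec:Killing}

\subsection{Diagonal Killing tensors}

We use the definitions of \cite{SV}. An algebraic curvature tensor $R$ on
$\RR^{n+1}$ defines the Killing tensor $K_x(v,w)=R(x,v,x,w)$ on the unit
sphere $S^n$. It is \dfn{diagonal} in the standard basis $e_1,\dots,e_{n+1}$
if $R_{ijkl}=0$ whenever $\{i,j\}\ne\{k,l\}$. The numbers $a_{ij}=R_{ijij}$,
$i<j$, are then arbitrary, and the Killing tensor is
\[
	K(a)=\sum_{i<j}a_{ij}K_{ij},
	\qquad
	K_{ij}=\xi_{ij}\otimes\xi_{ij},
	\qquad
	\xi_{ij}=x_ie_j-x_je_i.
\]
Its value at $x=e_i$, $v=w=e_j$ is $a_{ij}$, so we may identify $K(a)$ with
$a$.

Using the metric, we regard $K_{ij}$ either as the endomorphism
$\xi_{ij}\xi_{ij}^\top$ of the tangent bundle, extended by zero in the normal
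direction, or as the function $\ell_{ij}^2$ on $T^*S^n$, where
$\ell_{ij}=x_ip_j-x_jp_i$.

\begin{definition}
	A \dfn{St\"ackel system} on $S^n$ is a vector space of Killing tensors of
	dimension $n$ on which both the commutator of endomorphisms and the
	Poisson bracket vanish. We call it \dfn{diagonal} if all its elements are
	of the form $K(a)$.
\end{definition}

\subsection{The commutativity condition}

For three points of $\CC^2$ put
\[
	\Delta(P,P',P'')=\det(P,P')+\det(P',P'')+\det(P'',P).
\]
This expression is alternating and vanishes exactly when the points are
collinear. Given two families $a_{ij}=a_{ji}$ and $b_{ij}=b_{ji}$, we write
$P_{ij}=(a_{ij},b_{ij})$ and
\begin{equation}
	\label{eq:D}
	D_{ijk}(a,b)=\Delta(P_{jk},P_{ki},P_{ij})
	=\det
	\begin{pmatrix}
		a_{jk}&b_{jk}&1\\
		a_{ki}&b_{ki}&1\\
		a_{ij}&b_{ij}&1
	\end{pmatrix}.
\end{equation}

\begin{prop}
	\label{prop:bracket}
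	For either of the two brackets, $K(a)$ and $K(b)$ commute if and only if
	$D_{ijk}(a,b)=0$ for all distinct $i,j,k$.
\end{prop}

\begin{proof}
	Both brackets of $K_{ij}$ and $K_{kl}$ vanish if the two pairs of indices
	are equal or disjoint. For distinct $i,j,k$ we have
	$\xi_{ij}^\top\xi_{jk}=-x_ix_k$ and $\{\ell_{ij},\ell_{jk}\}=\ell_{ki}$.
	The latter may be computed in $T^*\RR^{n+1}$, since the $\ell_{ij}$ are
	the momenta of vector fields tangent to the sphere. With
	$\Omega_{ij}=e_ie_j^\top-e_je_i^\top$ this gives
	\begin{align*}
		[K_{ij},K_{jk}]
		&=-x_ix_jx_k\,(x_i\Omega_{jk}+x_j\Omega_{ki}+x_k\Omega_{ij}),\\
		\{K_{ij},K_{jk}\}
		&=4\,\ell_{ij}\ell_{jk}\ell_{ki}.
	\end{align*}
	Let $B_{ijk}$ denote either expression. As it is alternating in $i,j,k$,
	the corresponding bracket of $K(a)$ and $K(b)$ is
	\[
		\sum_{i,j,k\text{ distinct}}a_{ij}b_{jk}B_{ijk}
		=\sum_{i<j<k}D_{ijk}(a,b)\,B_{ijk}.
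	\]
	At $x=(e_i+e_j+e_k)/\sqrt3$, $p=e_i-e_j$ we have $B_{ijk}\ne0$, while the
	terms belonging to all other triples vanish. So the sum is zero if and
	only if all its coefficients are.
\end{proof}

For inductive arguments we allow any finite non-empty index set $I$, and we
pass to complex coefficients. Let $A_I$ be the complex vector space of
families $a_{ij}=a_{ji}$ with $i\ne j$ in $I$. For a \dfn{triple}, that is, a
three-element subset $T=\{i,j,k\}$ of $I$, consider the plane
$H_T=\CC^T/\CC(1,1,1)$ and the linear map
\[
	\delta_T\colon A_I\to H_T,
	\qquad
	\delta_T(a)=(a_{jk},a_{ki},a_{ij}).
\]
By \eqref{eq:D}, the equation $D_{ijk}(a,b)=0$ says that $\delta_T(a)$ and
$\delta_T(b)$ are linearly dependent.

\begin{definition}
	A subspace $W\subset A_I$ is \dfn{commutative} if all $D_{ijk}$ vanish on
	it or, equivalently, if $\dim\delta_T(W)\le1$ for every triple $T$. It is
	a \dfn{St\"ackel subspace} if in addition $\dim W=|I|-1$.
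\end{definition}

For $I=\{1,\dots,n+1\}$ the St\"ackel subspaces form a closed subvariety $X$
of the Grassmannian of $n$-planes in $A_I$, defined over $\mathbb Q$. By
Proposition~\ref{prop:bracket}, the diagonal St\"ackel systems on $S^n$ are
exactly the real points of $X$.

We need one more piece of notation. For $u\in\CC^I$ define $s(u)\in A_I$ by
$s(u)_{ij}=u_i+u_j$. Subtracting $u_i+u_j+u_k$ from each entry of
$\delta_T(s(u))$, we see that
\begin{equation}
	\label{eq:s}
	\delta_T(s(u))=-(u_i,u_j,u_k)\quad\text{in }H_T.
\end{equation}
If $u$ is not constant on $T$, this vector spans a line, which we denote by
$[u]_T\in\PP(H_T)$.

\section{Removing an index}

\subsection{The dimension count}

For $|I|\ge2$ and $m\in I$ define linear maps
$\rho_m,\pi_m\colon A_I\to A_{I\smallsetminus\{m\}}$ by
\[
	\rho_m(a)_{ij}=a_{ij},
	\qquad
	\pi_m(a)_{ij}=a_{ij}-a_{im}-a_{jm}.
\]

\begin{prop}
	\label{prop:key}
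	Let $W\subset A_I$ be commutative and let $f$ be $\rho_m$ or $\pi_m$.
	Then $f(W)$ is commutative and $\dim(W\cap\ker f)\le1$.
\end{prop}

\begin{proof}
	It is clear that $\rho_m(W)$ is commutative. Let $a,b\in W$ and let
	$T=\{i,j,k\}$ be a triple not containing $m$. Adding
	$a_{im}+a_{jm}+a_{km}$ to each entry gives
	\[
		\delta_T(\pi_ma)=(a_{jk}+a_{im},\;a_{ki}+a_{jm},\;a_{ij}+a_{km}),
	\]
	and likewise for $b$. Expanding the three determinants in $\Delta$ by
	bilinearity, we get
	\begin{equation}
		\label{eq:Newton}
		\begin{split}
			D_{ijk}(\pi_ma,\pi_mb)
			&=\Delta(P_{jk}+P_{im},\;P_{ki}+P_{jm},\;P_{ij}+P_{km})\\
			&=\Delta(P_{jk},P_{ki},P_{ij})+\Delta(P_{jk},P_{jm},P_{km})\\
			&\quad+\Delta(P_{im},P_{ki},P_{km})+\Delta(P_{im},P_{jm},P_{ij}).
		\end{split}
	\end{equation}
	Up to sign, the four terms are $D_{ijk}$, $D_{jkm}$, $D_{ikm}$ and
	$D_{ijm}$ evaluated at $(a,b)$. They vanish, so $\pi_m(W)$ is commutative.

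	Now let $a,b\in W\cap\ker f$. For distinct $i,j\ne m$ we have $P_{ij}=0$
	if $f=\rho_m$ and $P_{ij}=P_{im}+P_{jm}$ if $f=\pi_m$. In both cases
	\[
		0=D_{ijm}(a,b)=\pm(a_{im}b_{jm}-a_{jm}b_{im}).
	\]
	Thus the vectors $(a_{im})_{i\ne m}$ and $(b_{im})_{i\ne m}$ are linearly
	dependent. So are $a$ and $b$, because the map
	$a\mapsto(a_{im})_{i\ne m}$ is injective on $\ker f$.
\end{proof}

\begin{rem}
	In general position the six points in \eqref{eq:Newton} are the vertices
	of a complete quadrilateral, and the vanishing of \eqref{eq:Newton} says
	that the midpoints of its three diagonals lie on a line, the Newton-Gauss
	line. In terms of the Kohno-Drinfeld generators, $\pi_m$ is the
	substitution $t_{im}\mapsto-\sum_{j\ne i,m}t_{ij}$, which is well known
	from the theory of braids on the two-sphere.
\end{rem}

For a non-empty subset $S\subset I$ we denote by $W_S\subset A_S$ the image of
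$W$ under the map that forgets all indices outside $S$.

\begin{cor}
	\label{cor:count}
	A commutative subspace of $A_I$ has dimension at most $|I|-1$. If
	$W\subset A_I$ is a St\"ackel subspace and $|I|\ge2$, then:
	\begin{enumerate}
		\item\label{it:images} all $W_S$ and all $\pi_m(W)$ are St\"ackel
			subspaces;
		\item\label{it:line} $\delta_T(W)$ is a line for every triple $T$;
		\item\label{it:special} $W$ contains $s(u)$ for some non-constant
			$u\in\CC^I$.
	\end{enumerate}
\end{cor}

\begin{proof}
	The bound follows by induction from $\dim W\le\dim\rho_m(W)+1$, since
	$A_I=0$ for $|I|=1$. Now let $\dim W=|I|-1$. The images of $W$ under
	$\rho_m$ and $\pi_m$ have dimension at least $|I|-2$ by
	Proposition~\ref{prop:key}, and at most $|I|-2$ by the bound. Hence both
	images are St\"ackel subspaces and both kernels meet $W$ in a line.
	Removing indices one at a time gives (\ref{it:images}).

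	In particular $\dim W_T=2$. The kernel of $\delta_T$ on $A_T$ has
	dimension one, so $\delta_T(W)=\delta_T(W_T)\ne0$, which proves
	(\ref{it:line}).

	For (\ref{it:special}) take $0\ne a\in W\cap\ker\pi_m$ and put $u_m=0$ and
	$u_i=a_{im}$ for $i\ne m$. Then $a=s(u)$, and $u$ is not constant because
	$u\ne0$ and $u_m=0$.
\end{proof}

\begin{rem}
	For real $u$, let $L$ be the restriction to $S^n$ of the constant
	symmetric form $\operatorname{diag}(u_1,\dots,u_{n+1})$. Then
	$K(s(u))=L-(\operatorname{tr}L)g+(\sum_iu_i)g$, where $g$ is the metric.
	So (\ref{it:special}) says that a diagonal St\"ackel system always
	contains the Killing tensor of a non-trivial special conformal Killing
	tensor. This is known from the analysis of the differential equations for
	separable metrics, see Rajaratnam \& McLenaghan \cite[Theorem~1.3]{RM},
	who build on \cite{KM}. Here it comes from counting dimensions.
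\end{rem}

\subsection{Colliding points}

The lines $\delta_T(W)$ can all be read off from a single family of points
moving in $\CC$.

\begin{prop}
	\label{prop:path}
	For every St\"ackel subspace $W\subset A_I$ there are pairwise distinct
	polynomials $z_i(t)$, $i\in I$, such that
	\[
		\lim_{t\to0}\,[z(t)]_T=\delta_T(W)\qquad\text{for every triple }T.
	\]
\end{prop}

\begin{proof}
	We use induction on $|I|$, taking $z=0$ if $|I|=1$. For $|I|\ge2$ choose a
	non-constant $u$ with $s(u)\in W$. Each level set $S$ of $u$ is a proper
	subset of $I$ and $W_S$ is a St\"ackel subspace. Let $w_i(t)$, $i\in S$,
	be the polynomials which the induction hypothesis provides for $W_S$. Then
	the polynomials
	\[
		z_i(t)=u_i+t\,w_i(t),\qquad i\in I,
	\]
	are pairwise distinct. If $T$ lies in a level set $S$, then for small
	$t\ne0$ we have $[z(t)]_T=[w(t)]_T$, which tends to
	$\delta_T(W_S)=\delta_T(W)$. Otherwise $[z(t)]_T$ tends to $[u]_T$, which
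	is the line $\delta_T(W)$ by \eqref{eq:s}.
\end{proof}

\section{The moduli space \texorpdfstring{$\bar M_{0,n+2}$}{} and cross-ratios}

Let $M_{0,r}$ be the space of $r$ distinct labelled points on $\PP^1$ up to
projective transformations. We use the following standard description of its
compactification by stable curves.

\begin{thm}[\cite{Knudsen,GHP}]
	\label{thm:moduli}
	For $r\ge3$ the moduli space $\bar M_{0,r}$ is a smooth projective variety
	defined over $\mathbb Q$, in which $M_{0,r}$ is open and dense. The
	cross-ratios of all quadruples of marked points extend to a closed
	embedding of $\bar M_{0,r}$ into a product of projective lines.
\end{thm}

Reordering a quadruple changes its cross-ratio by a fixed M\"obius
transformation with integer coefficients. So it does not matter which
orderings are used, as long as every quadruple occurs at least once.

From now on $I=\{1,\dots,n+1\}$. Let $\Sigma\subset\CC^I$ be the set of
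vectors with pairwise distinct entries. Every point of $M_{0,n+2}$ is
represented by $(z_1,\dots,z_{n+1},\infty)$ with $z\in\Sigma$, and we give the
last marked point the label $\infty$. For $m\in I\cup\{\infty\}$ we move the
point with label $m$ to infinity by setting
\[
	z^{(\infty)}_i=z_i,
	\qquad
	z^{(m)}_i=\frac1{z_i-z_m}\quad(m\in I,\ i\ne m).
\]
The ratio $(u_i-u_k)/(u_i-u_j)$ is a coordinate on the projective line
$\PP(H_T)$, where $T=\{i,j,k\}$. Its value at $[z^{(m)}]_T$ is the cross-ratio
of the marked points with labels $i,j,k,m$. Theorem~\ref{thm:moduli} therefore
identifies $\bar M_{0,n+2}$, over $\mathbb Q$, with the Zariski closure of the
image of
\[
	c\colon\Sigma\to\prod_{(m,T)}\PP(H_T),
	\qquad
	c(z)_{m,T}=[z^{(m)}]_T.
\]
Here $T$ runs over the triples in $I$ and $m$ over
$(I\cup\{\infty\})\smallsetminus T$. Accordingly, we regard a point
$\zeta\in\bar M_{0,n+2}$ as a family of lines $\zeta_{m,T}\subset H_T$.

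\section{The correspondence}

Let $\pi_\infty$ be the identity of $A_I$. For $\zeta\in\bar M_{0,n+2}$ and
$W\in X$ we put
\begin{align}
	\label{eq:psi}
	\psi(\zeta)&=\{a\in A_I:\ \delta_T(a)\in\zeta_{\infty,T}
		\text{ for every triple }T\},\\
	\label{eq:phi}
	\varphi(W)_{m,T}&=\delta_T(\pi_m(W)).
\end{align}

\begin{thm}
	\label{thm:iso}
	These formulas define mutually inverse isomorphisms
	$\psi\colon\bar M_{0,n+2}\to X$ and $\varphi\colon X\to\bar M_{0,n+2}$ of
	varieties over $\mathbb Q$.
\end{thm}

\begin{proof}
	\emph{Step 1: $\psi$ is a morphism to $X$.}
	The space $\psi(\zeta)$ is commutative by definition, so its dimension is
	at most $n$ by Corollary~\ref{cor:count}. It is the solution space of a
	linear system with one equation for each $T$, whose coefficients are
	linear in the homogeneous coordinates of $\zeta_{\infty,T}$. For
	$\zeta=c(z)$ the equations are
	\begin{equation}
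		\label{eq:linear}
		(z_j-z_k)a_{jk}+(z_k-z_i)a_{ki}+(z_i-z_j)a_{ij}=0.
	\end{equation}
	They hold on the $n$-dimensional space
	\[
		E(z)=\Bigl\{a\in A_I:\ a_{ij}=\frac{y_i-y_j}{z_i-z_j}
			\text{ for some }y\in\CC^I\Bigr\},
	\]
	so $\psi(c(z))=E(z)$. The condition $\dim\psi(\zeta)\ge n$ is closed and
	holds on the dense set $c(\Sigma)$. Hence $\dim\psi(\zeta)=n$ for all
	$\zeta$, that is, $\psi(\zeta)\in X$. Since the system has constant rank,
	Cramer's rule shows that $\psi$ is regular.

	\emph{Step 2: $\psi$ is surjective.}
	Given $W\in X$, take $z(t)$ as in Proposition~\ref{prop:path}. Then
	$z(t)\in\Sigma$ for small $t\ne0$. The components of $c(z(t))$ are
	rational functions of $t$, so $c(z(t))$ has a limit
	$\zeta\in\bar M_{0,n+2}$ as $t\to0$. By construction
	$\zeta_{\infty,T}=\delta_T(W)$ for all $T$. Thus $W\subset\psi(\zeta)$,
	and both spaces have dimension $n$.

	\emph{Step 3: $\varphi$ is regular and inverse to $\psi$.}
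	By Corollary~\ref{cor:count}\,(\ref{it:images}) and (\ref{it:line}), the
	linear map $\delta_T\pi_m$ has rank exactly one on every $W\in X$. Near a
	given point of $X$, choose a basis of $W$ depending regularly on $W$. One
	of the basis vectors has non-zero image at that point, and its image spans
	$\varphi(W)_{m,T}$ in a neighbourhood. So $\varphi$ is a morphism from $X$
	to $\prod\PP(H_T)$.

	Next, $\pi_m(E(z))$ contains $s(z^{(m)})$ for every $m$. For $m=\infty$
	take $y_i=z_i^2$. For $m\in I$ take $y=e_m$, which gives
	$a_{im}=-z_i^{(m)}$ and $a_{ij}=0$ for $i,j\ne m$. By \eqref{eq:s} it
	follows that $\varphi(E(z))=c(z)$. Therefore $\varphi(\psi(\zeta))=\zeta$
	on $c(\Sigma)$, and by density on all of $\bar M_{0,n+2}$. As $\psi$ is
	surjective, $\varphi$ takes values in $\bar M_{0,n+2}$ and is its inverse.
	Both maps are given by formulas with rational coefficients.
\end{proof}

By Theorems~\ref{thm:moduli} and \ref{thm:iso}, the projective variety $X$ is
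smooth and isomorphic to $\bar M_{0,n+2}$ over $\mathbb Q$, hence over $\RR$.
Its real points are the diagonal St\"ackel systems on $S^n$. This proves the
Main Theorem.

\begin{rem}
	Formulas \eqref{eq:psi} and \eqref{eq:phi} commute with permutations of
	$I$. So the isomorphism is $S_{n+1}$-equivariant, which is the property
	used in \cite{SV} to pass to separation coordinates modulo isometries.
\end{rem}

\section{Applications}

Two consequences drawn from the Main Theorem in \cite{SV} can be read off
directly from the proof above.

\subsection{Limits of elliptic systems}

For real $z\in\Sigma$, the space $E(z)$ corresponds to the St\"ackel system of
the elliptic coordinates with parameters $z_1,\dots,z_{n+1}$.

\begin{cor}
	Every diagonal St\"ackel system on $S^n$ has the form
	$\lim_{t\to0}E(z(t))$ with real polynomials $z_i(t)$.
\end{cor}

\begin{proof}
	If $W$ is defined over $\RR$, then so are $W\cap\ker\pi_m$ and all $W_S$.
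	Hence all choices in Proposition~\ref{prop:path} can be made real. In the
	notation of Step~2, $E(z(t))=\psi(c(z(t)))$ tends to $\psi(\zeta)=W$.
\end{proof}

For example, the system of spherical coordinates is spanned by $K_{12}$,
$K_{13}+K_{23}$, $K_{14}+K_{24}+K_{34}$ and so on. Here one can take
$u=e_{n+1}$, and the recursion gives $z(t)=(0,t^{n-1},\dots,t,1)$.

\subsection{Recursive construction of St\"ackel systems}

Let $W\in X$ and let $s(u)\in W$ with $u$ non-constant. Denote the distinct
values of $u$ by $v_1,\dots,v_r$ and the corresponding level sets by
$S_1,\dots,S_r$. We embed $A_{S_\alpha}$ in $A_I$ by extension by zero. For
$b\in A_{\{1,\dots,r\}}$, $i\in S_\alpha$ and $j\in S_\beta$ we set
$\iota(b)_{ij}=b_{\alpha\beta}$ if $\alpha\ne\beta$ and $\iota(b)_{ij}=0$
otherwise.

\begin{cor}
	$W=\iota(E(v))\oplus W_{S_1}\oplus\dots\oplus W_{S_r}$.
\end{cor}

\begin{proof}
	The summands involve disjoint sets of pairs, so the sum is direct. Its
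	dimension is $(r-1)+\sum_\alpha(|S_\alpha|-1)=n$. By Step~2 it suffices to
	check that each of its elements $a$ satisfies
	$\delta_T(a)\in\delta_T(W)$ for all $T=\{i,j,k\}$. This is clear if $T$
	lies in one level set. Otherwise $\delta_T(W)=[u]_T$, and the condition is
	\eqref{eq:linear} with $u$ in place of $z$. If $u_i,u_j,u_k$ are distinct,
	it holds by the definition of $E(v)$. If $u_i=u_j\ne u_k$, it holds
	because $a_{ik}=a_{jk}$.
\end{proof}

The right hand side is the operad composition of St\"ackel systems introduced
in \cite{SV}. By induction, every diagonal St\"ackel system is an iterated
composition of elliptic ones.

\section{Outlook}

Our argument uses the diagonal form of the Killing tensors throughout. For
spaces of constant curvature of arbitrary signature, orthogonal separation
coordinates have been classified \cite{BKM}, and a non-trivial special
conformal Killing tensor still exists \cite{RM}. We do not know whether it can
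be obtained there from a dimension count like Proposition~\ref{prop:key}. Such
a count would be a natural first step towards describing the corresponding
varieties of St\"ackel systems, a problem raised in \cite{SV}.

\begin{thebibliography}{99}

\bibitem{AFV}
L.~Aguirre, G.~Felder and A.~P.~Veselov,
\emph{Gaudin subalgebras and stable rational curves},
Compos. Math. \textbf{147} (2011), 1463--1478.

\bibitem{AFV2}
L.~Aguirre, G.~Felder and A.~P.~Veselov,
\emph{Gaudin subalgebras and wonderful models},
Selecta Math. (N.S.) \textbf{22} (2016), 1057--1071.

\bibitem{BKM}
A.~V.~Bolsinov, A.~Yu.~Konyaev and V.~S.~Matveev,
\emph{Orthogonal separation of variables for spaces of constant curvature},
arXiv:2212.01605.

\bibitem{Eis}
L.~P.~Eisenhart,
\emph{Separable systems of St\"ackel},
Ann. of Math. (2) \textbf{35} (1934), 284--305.

\bibitem{GHP}
L.~Gerritzen, F.~Herrlich and M.~van der Put,
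\emph{Stable $n$-pointed trees of projective lines},
Indag. Math. \textbf{50} (1988), 131--163.

\bibitem{KM}
E.~G.~Kalnins and W.~Miller, Jr.,
\emph{Separation of variables on $n$-dimensional Riemannian manifolds. I.
The $n$-sphere $S_n$ and Euclidean $n$-space $R_n$},
J. Math. Phys. \textbf{27} (1986), 1721--1736.

\bibitem{Knudsen}
F.~F.~Knudsen,
\emph{The projectivity of the moduli space of stable curves. II. The stacks
$M_{g,n}$},
Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{RM}
K.~Rajaratnam and R.~G.~McLenaghan,
\emph{Classification of Hamilton-Jacobi separation in orthogonal coordinates
with diagonal curvature},
arXiv:1404.2565.

\bibitem{SV}
K.~Sch\"obel and A.~P.~Veselov,
\emph{Separation coordinates, moduli spaces and Stasheff polytopes},
Comm. Math. Phys. \textbf{337} (2015), 1255--1274; arXiv:1307.6132.

\bibitem{Staeckel}
P.~St\"ackel,
\emph{\"Uber die Integration der Hamilton-Jacobischen Differentialgleichung
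mittelst Separation der Variabeln},
Habilitationsschrift, Halle, 1891.

\bibitem{Vinberg}
E.~B.~Vinberg,
\emph{On certain commutative subalgebras of a universal enveloping algebra},
Math. USSR-Izv. \textbf{36} (1991), 1--22.

\end{thebibliography}

\end{document}
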